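\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Id}{Id}

\title[Recovering the prescribed mean curvature]{Recovering the prescribed mean curvature\\ by unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liimatainen and Nurminen showed that on a planar domain the source $H$ in
\[
\nabla\cdot\left[\frac{\nabla u}{(1+\abs{\nabla u}^2)^{1/2}}\right]=H(x)
\]
is determined by the Dirichlet-to-Neumann map. We give a short proof, which also removes their assumption that $H$ is known on the boundary.

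We apply the linear anisotropic uniqueness theorem along a two-parameter family of solutions and differentiate the resulting diffeomorphisms. This turns the second linearized equation into a closed elliptic system with zero Cauchy data. Unique continuation then replaces the integral identity, the complex geometrical optics solutions and the stationary phase analysis of the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded domain with smooth boundary, not necessarily simply connected. A graph over $\Om$ with prescribed boundary and prescribed mean curvature $H$ is given by a solution of
\begin{equation}\label{PMC}
\begin{cases}
\nabla\cdot\left[\dfrac{\nabla u}{(1+\abs{\nabla u}^2)^{1/2}}\right]=H(x)&\text{in }\Om,\\[2mm]
u=f&\text{on }\p\Om.
\end{cases}
\end{equation}
If \eqref{PMC} is solvable for one boundary value $f_0$, then it has a unique solution $u_f$ for every $f$ near $f_0$; see Proposition \ref{prop_forward}. For these $f$ the \emph{Dirichlet-to-Neumann map} (DN map) is
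\[
\Lambda_Hf=\p_\nu u_f|_{\p\Om},
\]
with $\nu$ the exterior unit normal. The question is the following.
\begin{center}
\textbf{Inverse problem:} Does $\Lambda_H$, known only near $f_0$, determine $H$?
\end{center}
Liimatainen and Nurminen \cite[Theorem 1.1]{LN25} proved that it does, provided that the sources being compared agree to high order on $\p\Om$. We prove their theorem without this proviso.

\begin{thm}\label{main_thm}
Let $H,\tilde H\in C^\infty(\ol\Om)$, $f_0\in C^\infty(\p\Om)$ and $0<\alpha<1$. Let $u_0,\tilde u_0\in C^{2,\alpha}(\ol\Om)$ solve \eqref{PMC} with boundary value $f_0$ and with sources $H$ and $\tilde H$, respectively. If
\[
\Lambda_Hf=\Lambda_{\tilde H}f
\]
for all $f$ in a neighborhood of $f_0$ in $C^\infty(\p\Om)$, then $u_0=\tilde u_0$ and $H=\tilde H$ in $\Om$.
\end{thm}

\subsection{Motivation}
Equation \eqref{PMC} describes an interface under a pressure that varies with position, and it is a basic test case for recovering a source in a quasilinear equation. The source disappears when the equation is linearized. What remains is an anisotropic conductivity equation, whose coefficient depends on the unknown solution and can be recovered only up to a diffeomorphism.

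This linear information is not enough. Take $0\neq u_0\in C_c^\infty(\Om)$, define $H$ by \eqref{PMC}, and put $\tilde u_0=-u_0$ and $\tilde H=-H$. Then $H\ne\tilde H$, since the only solution with zero source and zero boundary value is zero. Yet the two solutions have the same Cauchy data and the same linearized equation. Any proof therefore has to use the nonlinearity once more. Our aim is to show that this step requires only the chain rule and unique continuation.

\subsection{Earlier works}
Linearizing a nonlinear DN map goes back to Isakov \cite{Isa93}, and higher order linearization was developed in \cite{KLU18,FO20,LLLS21}. Sources have been recovered for semilinear equations in \cite{LL24}, for a quasilinear equation in \cite{LJ26}, and for Monge--Amp\`ere and other fully nonlinear equations in \cite{LL25,CG26,LLW26}.

The only earlier proof for \eqref{PMC} that we know is the one in \cite{LN25}. It reduces the first linearization to a Schr\"odinger equation and obtains a diffeomorphism $\phi$ from \cite{CLT24}. After determining the boundary jets of $u_0$ and $\phi$, it derives a trilinear integral identity for a vector field $T$. Most of the work goes into showing that $T=0$, by inserting complex geometrical optics (CGO) solutions and estimating the resulting oscillatory integrals. We take from \cite{LN25} the field $T$, the formula \eqref{third_derivative}, and the idea of concluding by showing that $\phi$ is conformal. All of this is proved again below, and no result of \cite{LN25} is assumed.

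Three other ideas have precedents. Sun and Uhlmann \cite{SU97} differentiated a family of gauge diffeomorphisms with respect to a parameter, for conductivities $A(x,u)$; see \cite{HeS02} for conductivities depending on the gradient. Their argument ends with a density theorem for products of solutions. Reading off a diffeomorphism from the values of solutions is the principle of the Poisson embedding \cite{LLS20}. Finally, Lin \cite{Lin26} removed the gauge for the prescribed Gaussian curvature equation by unique continuation for a system with scalar principal part. There the system comes from the first linearization at a single solution, which the example above rules out for \eqref{PMC}. To our knowledge the new ingredient here is Lemma \ref{lem_key}, which closes the system at the second linearization.

\subsection{Method of proof}
Let $u_\e$ and $\tilde u_\e$ be the solutions with boundary value $f_0+\e_1f_1+\e_2f_2$. For \emph{each} small $\e\in\R^2$, the linear theory gives a diffeomorphism $\phi_\e$ such that
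\begin{equation}\label{intro_identities}
\p_{\e_k}u_\e=(\p_{\e_k}\tilde u_\e)\circ\phi_\e,\qquad
\abs{\nabla u_\e}^2=\abs{\nabla\tilde u_\e}^2\circ\phi_\e .
\end{equation}
We choose $f_1,f_2$ so that the two linearized solutions are coordinates on $\ol\Om$. This makes $\phi_\e$ smooth in $\e$.

The difference $Z$ of the second linearizations, compared through $\phi_0$, has zero Cauchy data. It solves an elliptic equation whose right hand side is linear in $T$ and $\nabla T$. We now differentiate \eqref{intro_identities} in $\e$. The first identity expresses $\p_\e\phi_\e$ through $Z$, and the second expresses $T$ through $\p_\e\phi_\e$. So $T$ is a pointwise linear function of $Z$, and unique continuation gives $Z=0$ and $T=0$. A computation with $2\times2$ matrices then shows that $\phi_0$ is holomorphic, hence the identity.

Besides standard elliptic theory we use three classical facts about linear equations, stated as Theorems \ref{thm_calderon}, \ref{thm_RKC} and \ref{thm_ucp}. The first is planar anisotropic uniqueness, which plays the role that \cite{CLT24} plays in \cite{LN25}. CGO solutions enter only through the proof of that linear theorem.

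\section{First linearization}\label{sec_first}

Put $W(p)=(1+\abs p^2)^{1/2}$ and $F=\nabla W$, so that the equation in \eqref{PMC} reads $\nabla\cdot F(\nabla u)=H$. The matrix $DF$ is symmetric and positive definite, with
\begin{equation}\label{DF}
DF(p)=\frac1{W(p)}\left(I-\frac{p\otimes p}{W(p)^2}\right),\qquad \det DF(p)=W(p)^{-4}.
\end{equation}
By a \emph{conductivity} we mean a symmetric positive definite matrix field that is smooth up to the boundary.

\begin{prop}\label{prop_forward}
Let $H$, $f_0$ and $u_0$ be as in Theorem \ref{main_thm}. For every smooth $f$ close to $f_0$ in $C^{2,\alpha}(\p\Om)$, problem \eqref{PMC} has a unique solution $u_f\in C^{2,\alpha}(\ol\Om)$. This solution is smooth on $\ol\Om$, and it depends smoothly on $f$ in every $C^{k,\alpha}$ norm.
\end{prop}

\begin{proof}
For $k\geq2$ consider the smooth map
\[
C^{k,\alpha}(\ol\Om)\to C^{k-2,\alpha}(\ol\Om)\times C^{k,\alpha}(\p\Om),\qquad
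u\mapsto(\nabla\cdot F(\nabla u),\,u|_{\p\Om}).
\]
Its differential at any $u$ is the Dirichlet problem for $\nabla\cdot(DF(\nabla u)\nabla\,\cdot\,)$, which is an isomorphism \cite[Chapter 6]{GT01}. The map is injective: if $u$ and $u'$ have the same image, then $\int_\Om(F(\nabla u)-F(\nabla u'))\cdot\nabla(u-u')\,dx=0$, and $W$ is strictly convex. It is therefore a diffeomorphism onto an open set. The case $k=2$ gives existence and uniqueness, Schauder regularity gives $u_f\in C^\infty(\ol\Om)$, and general $k$ gives the smooth dependence.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{main_thm}. A tilde marks the objects that belong to $\tilde H$. Let $\mathcal N\subset C^\infty(\p\Om)$ be an open neighborhood of $f_0$ on which the two DN maps are defined and equal. The functions $u_f$ and $\tilde u_f$ have the same tangential and normal derivatives, so
\begin{equation}\label{bdry_gradient}
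\nabla u_f=\nabla\tilde u_f\quad\text{on }\p\Om,\qquad f\in\mathcal N.
\end{equation}

The following theorem is due to Sylvester \cite{Syl90} and Nachman \cite{Nac96}. A statement with no restriction on the topology is \cite[Corollary 1.2]{HS12}.

\begin{thm}\label{thm_calderon}
Let $\sigma$ and $\tilde\sigma$ be conductivities on $\ol\Om$. Assume that $\nu\cdot\sigma\nabla v=\nu\cdot\tilde\sigma\nabla\tilde v$ on $\p\Om$ whenever $v,\tilde v\in C^\infty(\ol\Om)$ have the same boundary value and $\nabla\cdot(\sigma\nabla v)=\nabla\cdot(\tilde\sigma\nabla\tilde v)=0$ in $\Om$. Then there is a $C^1$ diffeomorphism $\phi$ of $\ol\Om$ with $\phi|_{\p\Om}=\Id$ and
\begin{equation}\label{gauge}
\sigma=J\,(D\phi)^{-1}(\tilde\sigma\circ\phi)(D\phi)^{-T},\qquad J=\abs{\det D\phi}.
\end{equation}
\end{thm}

By the chain rule, \eqref{gauge} implies that for any functions $a,b\in C^1(\ol\Om)$,
\begin{equation}\label{pullback_sigma}
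J\,(\tilde\sigma\nabla a\cdot\nabla b)\circ\phi=\sigma\nabla(a\circ\phi)\cdot\nabla(b\circ\phi).
\end{equation}
In particular, composition with $\phi$ takes weak solutions for $\tilde\sigma$ to weak solutions for $\sigma$.

Let $f_1,f_2\in C^\infty(\p\Om)$; we will choose them in Section \ref{sec_coordinates}. For small $\e\in\R^2$, write $u_\e$ for the solution with boundary value $f_\e=f_0+\e_1f_1+\e_2f_2\in\mathcal N$, and put
\[
\sigma_\e=DF(\nabla u_\e),\qquad V_\e=(\p_{\e_1}u_\e,\p_{\e_2}u_\e),\qquad m_\e=\log W(\nabla u_\e).
\]
By Proposition \ref{prop_forward}, these are smooth in $(\e,x)$ up to $\p\Om$.

\begin{lem}\label{lem_first}
For every small $\e$ there is a $C^1$ diffeomorphism $\phi_\e$ of $\ol\Om$ that fixes $\p\Om$ pointwise, relates $\sigma_\e$ and $\tilde\sigma_\e$ by \eqref{gauge}, and satisfies
\begin{equation}\label{two_identities}
V_\e=\tilde V_\e\circ\phi_\e,\qquad m_\e=\tilde m_\e\circ\phi_\e .
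\end{equation}
\end{lem}

\begin{proof}
For $h\in C^\infty(\p\Om)$, the function $v=\p_t|_{t=0}u_{f_\e+th}$ is the solution of
\[
\nabla\cdot(\sigma_\e\nabla v)=0\ \text{ in }\Om,\qquad v=h\ \text{ on }\p\Om,
\]
and likewise for $\tilde v$. By \eqref{bdry_gradient} we have $\nu\cdot F(\nabla u_f)=\nu\cdot F(\nabla\tilde u_f)$ on $\p\Om$. Differentiating this along $f=f_\e+th$ gives $\nu\cdot\sigma_\e\nabla v=\nu\cdot\tilde\sigma_\e\nabla\tilde v$. Since $h$ is arbitrary, Theorem \ref{thm_calderon} provides $\phi_\e$.

The functions $v$ and $\tilde v\circ\phi_\e$ solve the same Dirichlet problem, so they are equal. The choices $h=f_1,f_2$ give the first identity in \eqref{two_identities}. In two dimensions, \eqref{gauge} gives $\det\sigma_\e=(\det\tilde\sigma_\e)\circ\phi_\e$. This is the second identity, because $\det\sigma_\e=e^{-4m_\e}$ by \eqref{DF}.
\end{proof}

At $\e=0$ we drop the index from $\sigma_\e$, $V_\e$, $m_\e$ and $\phi_\e$, and we write
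\[
v_j=\p_{\e_j}u_\e|_{\e=0},\qquad w_{jk}=\p_{\e_j}\p_{\e_k}u_\e|_{\e=0},\qquad j,k\in\{1,2\}.
\]
Thus $V=(v_1,v_2)$ and $v_j=\tilde v_j\circ\phi$.

\section{Harmonic coordinates and boundary information}\label{sec_coordinates}

We choose $f_1$ and $f_2$ by means of the Rad\'o--Kneser--Choquet theorem with variable coefficients \cite{BMN01,AN01}; see also \cite[Section 4]{AN19}.

\begin{thm}\label{thm_RKC}
Let $B\subset\R^2$ be an open disc and $\gamma$ a conductivity on $\ol B$. Let $U=(U_1,U_2)$ solve $\nabla\cdot(\gamma\nabla U_j)=0$ in $B$, with $U(x)=x$ on $\p B$. Then $U$ is a diffeomorphism of $B$ onto itself.
\end{thm}

\begin{proof}
We recall Kneser's argument. Fix $\xi\neq0$ and $x_0\in B$, and put $v=\xi\cdot U-\xi\cdot U(x_0)$. The sets $\{v>0\}$ and $\{v<0\}$ in $\ol B$ are connected. Indeed, each meets $\p B$ in a single arc, and all of their components reach $\p B$ by the maximum principle.

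Suppose that $\nabla v(x_0)=0$. The leading Taylor polynomial of $v$ at $x_0$ then has degree at least two and is harmonic after a linear change of variables \cite{HW53}. So $v$ has the signs $+,-,+,-$ on four short segments leaving $x_0$ in cyclic order. Joining the positive segments within $\{v>0\}$ gives a Jordan curve that separates the negative ones, a contradiction.

Hence $DU$ is invertible in $B$. By the strong maximum principle $U(B)\subset B$, and $U\colon B\to B$ is proper. It is therefore a covering of the disc, and so a diffeomorphism.
\end{proof}

The conductivity $\tilde\sigma=DF(\nabla\tilde u_0)$ does not depend on $f_1,f_2$. Extend it to a conductivity $\gamma$ on a closed disc whose interior contains $\ol\Om$. With $U$ as in Theorem \ref{thm_RKC}, we set
\[
f_j=U_j|_{\p\Om},\qquad j=1,2.
\]
Then $\tilde V=U|_{\ol\Om}$ by uniqueness for the Dirichlet problem, so $\tilde V$ is an embedding of $\ol\Om$ into $\R^2$.

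\begin{lem}\label{lem_smooth}
For small $\e$, the map $(\e,x)\mapsto\phi_\e(x)$ is smooth up to $\p\Om$. The matrix $DV$ is invertible at every point of $\ol\Om$.
\end{lem}

\begin{proof}
Embeddings of the compact manifold $\ol\Om$ form an open set in $C^1$. Hence $\tilde V_\e$ is an embedding for small $\e$, and $(\e,x)\mapsto(\e,\tilde V_\e(x))$ has a smooth inverse on its image. By \eqref{two_identities} we have $\phi_\e=\tilde V_\e^{-1}\circ V_\e$, which is therefore smooth in $(\e,x)$. Finally, $DV=(D\tilde V\circ\phi)D\phi$ is a product of invertible matrices.
\end{proof}

Our main unknown is the smooth $2\times2$ matrix field $Z$ with entries
\[
Z_{jk}=w_{jk}-\tilde w_{jk}\circ\phi .
\]
The next lemma is all that we need to know at the boundary.

\begin{lem}\label{lem_boundary}
On $\p\Om$ we have $D\phi=I$, $Z=0$ and $\nabla Z=0$.
\end{lem}

\begin{proof}
Differentiating \eqref{bdry_gradient} once and twice in $\e$ gives $DV=D\tilde V$ and $\nabla w_{jk}=\nabla\tilde w_{jk}$ on $\p\Om$. Since $\phi$ fixes $\p\Om$, we also have $DV=D\tilde V\,D\phi$ there. Hence $D\phi=I$, and then $\nabla Z_{jk}=\nabla w_{jk}-\nabla\tilde w_{jk}=0$. As $f_\e$ is affine in $\e$, both $w_{jk}$ and $\tilde w_{jk}$ vanish on $\p\Om$, and so does $Z$.
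\end{proof}

\section{Second linearization}\label{sec_second}

For a vector field $Y$ let $\phi^*Y=(D\phi)^{-1}(Y\circ\phi)$, so that for any function $a$,
\begin{equation}\label{pullback_field}
(Y\cdot\nabla a)\circ\phi=\phi^*Y\cdot\nabla(a\circ\phi).
\end{equation}
Define
\[
P=\frac{\nabla u_0}{1+\abs{\nabla u_0}^2},\qquad
\tilde P=\frac{\nabla\tilde u_0}{1+\abs{\nabla\tilde u_0}^2},\qquad
T=P-\phi^*\tilde P .
\]
Up to a nonvanishing scalar factor, $T$ is the vector field of \cite{LN25}.

\subsection{An equation for $Z$}
For a vector field $Y$ put
\[
Q_{jk}(Y)=(Y\cdot\nabla v_j)\,\sigma\nabla v_k+(Y\cdot\nabla v_k)\,\sigma\nabla v_j+(\sigma\nabla v_j\cdot\nabla v_k)\,Y .
\]
This is linear in $Y$, with coefficients that are smooth on $\ol\Om$.

\begin{lem}\label{lem_second}
In $\Om$ we have $\nabla\cdot(\sigma\nabla Z_{jk})=\nabla\cdot Q_{jk}(T)$.
\end{lem}

\begin{proof}
Since $W^2$ is a quadratic polynomial, its third derivatives vanish. With subscripts denoting derivatives in $p$, this says that
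\begin{equation}\label{third_derivative}
W_{abc}=-\frac1W\left(W_aW_{bc}+W_bW_{ac}+W_cW_{ab}\right).
\end{equation}
At $p=\nabla u_0$ we have $W_a/W=P_a$ and $W_{ab}=\sigma_{ab}$, so $D^2F(\nabla u_0)[\nabla v_j,\nabla v_k]=-Q_{jk}(P)$. Applying $\p_{\e_j}\p_{\e_k}|_{\e=0}$ to $\nabla\cdot F(\nabla u_\e)=H$ therefore gives
\begin{equation}\label{second_lin}
\nabla\cdot(\sigma\nabla w_{jk})=\nabla\cdot Q_{jk}(P).
\end{equation}
The same equation for $\tilde H$, tested against $\psi\in C_c^\infty(\Om)$, reads
\begin{multline*}
\int_\Om\tilde\sigma\nabla\tilde w_{jk}\cdot\nabla\psi\,dx
=\int_\Om\Big[(\tilde P\cdot\nabla\tilde v_j)(\tilde\sigma\nabla\tilde v_k\cdot\nabla\psi)
+(\tilde P\cdot\nabla\tilde v_k)(\tilde\sigma\nabla\tilde v_j\cdot\nabla\psi)\\
+(\tilde P\cdot\nabla\psi)(\tilde\sigma\nabla\tilde v_j\cdot\nabla\tilde v_k)\Big]\,dx .
\end{multline*}
Change variables by $\phi$. Each term contains exactly one factor of the form \eqref{pullback_sigma}, which absorbs the Jacobian, and the remaining factors transform by \eqref{pullback_field}. Since $\tilde v_j\circ\phi=v_j$ and $\psi\circ\phi$ is an arbitrary test function, we obtain
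\[
\nabla\cdot\big(\sigma\nabla(\tilde w_{jk}\circ\phi)\big)=\nabla\cdot Q_{jk}(\phi^*\tilde P).
\]
Subtracting this from \eqref{second_lin} proves the lemma.
\end{proof}

\subsection{From $T=0$ to $\phi=\Id$}

\begin{lem}\label{lem_identity}
If $T=0$, then $\phi=\Id$ and $u_0=\tilde u_0$.
\end{lem}

\begin{proof}
Write $A=D\phi$, $p=\nabla u_0$ and $q=(\nabla\tilde u_0)\circ\phi$. By \eqref{two_identities} we have $W(q)=W(p)$, so $T=0$ means that $A^{-1}q=p$. Inserting \eqref{DF} into \eqref{gauge} now gives
\[
J\,(A^TA)^{-1}=I+(J-1)\frac{p\otimes p}{1+\abs p^2}.
\]
The left side has determinant $1$, and the right side has determinant $1+(J-1)\abs p^2/(1+\abs p^2)$. Hence $(J-1)p=0$, and so $A^TA=JI$.

Moreover $\det A>0$, because it never vanishes and equals $1$ on $\p\Om$. Thus $\phi$ satisfies the Cauchy--Riemann equations. The holomorphic function $\phi-\Id$ vanishes on $\p\Om$, so it vanishes identically by the maximum principle. Now $q=Ap$ says that $\nabla\tilde u_0=\nabla u_0$, and the two solutions have the same boundary value.
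\end{proof}

\section{Proving that $T=0$}\label{sec_T}

Here we use that \eqref{two_identities} holds for all small $\e$, and not only for $\e=0$.

\begin{lem}\label{lem_key}
On $\ol\Om$ we have
\begin{equation}\label{key}
T=(DV)^{-1}\,Z\,(DV)^{-T}\,\nabla m .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem_smooth} we may define $X_j=(D\phi)^{-1}\p_{\e_j}\phi_\e|_{\e=0}$. If two smooth families of functions satisfy $a_\e=\tilde a_\e\circ\phi_\e$, then the chain rule gives, at $\e=0$,
\[
\p_{\e_j}a_\e-(\p_{\e_j}\tilde a_\e)\circ\phi=X_j\cdot\nabla a_0 .
\]
By \eqref{two_identities}, this applies to $a_\e=\p_{\e_k}u_\e$ and to $a_\e=m_\e$. For the second choice, note that at $\e=0$ we have $\p_{\e_j}m_\e=P\cdot\nabla v_j$ and, by \eqref{pullback_field}, $(\p_{\e_j}\tilde m_\e)\circ\phi=\phi^*\tilde P\cdot\nabla v_j$. We get
\[
Z_{jk}=X_j\cdot\nabla v_k,\qquad T\cdot\nabla v_j=X_j\cdot\nabla m .
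\]
The rows of the invertible matrix $DV$ are $\nabla v_1$ and $\nabla v_2$. Thus $\nabla m=c_1\nabla v_1+c_2\nabla v_2$ with $c=(DV)^{-T}\nabla m$, and
\[
T\cdot\nabla v_j=c_1Z_{j1}+c_2Z_{j2}.
\]
In matrix form this is $(DV)T=Zc$, which is \eqref{key}.
\end{proof}

It remains to apply unique continuation for systems with scalar principal part; see \cite{Aro57} and \cite[Theorem B.1]{KSU11}.

\begin{thm}\label{thm_ucp}
Let $\sigma$ be a conductivity on $\ol\Om$. Suppose that $Z\in C^\infty(\ol\Om;\R^N)$ satisfies
\begin{equation}\label{inequality}
\abs{\nabla\cdot(\sigma\nabla Z)}\leq C\,(\abs Z+\abs{\nabla Z})\quad\text{in }\Om
\end{equation}
for some constant $C$, where the operator acts on each component. If $Z=0$ and $\nabla Z=0$ on $\p\Om$, then $Z=0$ in $\Om$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main_thm}]
By \eqref{key}, the field $T$ is a linear combination of the entries of $Z$, with coefficients that are smooth on $\ol\Om$. Lemma \ref{lem_second} therefore shows that $Z$ satisfies \eqref{inequality}. Its Cauchy data vanish by Lemma \ref{lem_boundary}. Theorem \ref{thm_ucp} gives $Z=0$, and then \eqref{key} gives $T=0$. By Lemma \ref{lem_identity} we have $u_0=\tilde u_0$, and hence
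\[
H=\nabla\cdot F(\nabla u_0)=\nabla\cdot F(\nabla\tilde u_0)=\tilde H. \qedhere
\]
\end{proof}

\begin{thebibliography}{LLLS21}

\bibitem[AN01]{AN01} G. Alessandrini and V. Nesi, Univalent $\sigma$-harmonic mappings, \emph{Arch. Ration. Mech. Anal.} 158 (2001), 155--171.

\bibitem[AN19]{AN19} G. Alessandrini and V. Nesi, Globally diffeomorphic $\sigma$-harmonic mappings, arXiv:1906.00902, 2019.

\bibitem[Aro57]{Aro57} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} 36 (1957), 235--249.

\bibitem[BMN01]{BMN01} P. Bauman, A. Marini and V. Nesi, Univalent solutions of an elliptic system of partial differential equations arising in homogenization, \emph{Indiana Univ. Math. J.} 50 (2001), 747--757.

\bibitem[CG26]{CG26} C. I. C\^arstea and T. Ghosh, An inverse source problem for the Monge--Amp\`ere equation from large boundary data, arXiv:2606.07064, 2026.

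\bibitem[CLT24]{CLT24} C. I. C\^arstea, T. Liimatainen and L. Tzou, The Calder\'on problem on Riemannian surfaces and of minimal surfaces, arXiv:2406.16944, 2024.

\bibitem[FO20]{FO20} A. Feizmohammadi and L. Oksanen, An inverse problem for a semi-linear elliptic equation in Riemannian geometries, \emph{J. Differential Equations} 269 (2020), 4683--4719.

\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[HW53]{HW53} P. Hartman and A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, \emph{Amer. J. Math.} 75 (1953), 449--476.

\bibitem[HS12]{HS12} G. Henkin and M. Santacesaria, Gel'fand--Calder\'on's inverse problem for anisotropic conductivities on bordered surfaces in $\R^3$, \emph{Int. Math. Res. Not.} (2012), 781--809; arXiv:1006.0647.

\bibitem[HeS02]{HeS02} D. Hervas and Z. Sun, An inverse boundary value problem for quasilinear elliptic equations, \emph{Comm. Partial Differential Equations} 27 (2002), 2449--2490.

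\bibitem[Isa93]{Isa93} V. Isakov, On uniqueness in inverse problems for semilinear parabolic equations, \emph{Arch. Rational Mech. Anal.} 124 (1993), 1--12.

\bibitem[KSU11]{KSU11} C. E. Kenig, M. Salo and G. Uhlmann, Inverse problems for the anisotropic Maxwell equations, \emph{Duke Math. J.} 157 (2011), 369--419.

\bibitem[KLU18]{KLU18} Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, \emph{Invent. Math.} 212 (2018), 781--857.

\bibitem[LLLS21]{LLLS21} M. Lassas, T. Liimatainen, Y.-H. Lin and M. Salo, Inverse problems for elliptic equations with power type nonlinearities, \emph{J. Math. Pures Appl.} 145 (2021), 44--82.

\bibitem[LLS20]{LLS20} M. Lassas, T. Liimatainen and M. Salo, The Poisson embedding approach to the Calder\'on problem, \emph{Math. Ann.} 377 (2020), 19--67.

\bibitem[LJ26]{LJ26} T. Liimatainen and S. Jaiswal, An inverse source problem for a quasilinear elliptic equation, arXiv:2603.28311, 2026.

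\bibitem[LL24]{LL24} T. Liimatainen and Y.-H. Lin, Uniqueness results for inverse source problems for semilinear elliptic equations, \emph{Inverse Problems} 40 (2024), 045030.

\bibitem[LL25]{LL25} T. Liimatainen and Y.-H. Lin, An inverse problem for the Monge--Amp\`ere equation, arXiv:2510.11572, 2025.

\bibitem[LN25]{LN25} T. Liimatainen and J. Nurminen, An inverse problem for the prescribed mean curvature, arXiv:2509.22078, 2025.

\bibitem[LLW26]{LLW26} C.-L. Lin, Y.-H. Lin and J.-N. Wang, An inverse source problem for a fully nonlinear elliptic equation, arXiv:2606.06431, 2026.

\bibitem[Lin26]{Lin26} Y.-H. Lin, Gauge rigidity in an inverse problem for the prescribed Gaussian curvature equation, arXiv:2607.04657, 2026.

\bibitem[Nac96]{Nac96} A. I. Nachman, Global uniqueness for a two-dimensional inverse boundary value problem, \emph{Ann. of Math.} 143 (1996), 71--96.

\bibitem[SU97]{SU97} Z. Sun and G. Uhlmann, Inverse problems in quasilinear anisotropic media, \emph{Amer. J. Math.} 119 (1997), 771--797.

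\bibitem[Syl90]{Syl90} J. Sylvester, An anisotropic inverse boundary value problem, \emph{Comm. Pure Appl. Math.} 43 (1990), 201--232.

\end{thebibliography}

\end{document}
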